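\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[theorem]

\newlist{equivalent}{enumerate}{1}
\setlist[equivalent,1]{label=\textup{(\arabic*)}}
\newlist{parts}{enumerate}{1}
\setlist[parts,1]{label=\textup{(\alph*)}}

\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\An}{\boldsymbol{\Sigma}^1_1}
\newcommand{\seq}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\dist}{dist}

\title{Deciding which continua admit a mean}
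\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A mean on a space is a continuous, symmetric and idempotent operation. It is an old problem to characterise the continua that admit one. We show that these continua form a $\An$-complete set, already in dimension three, and so have no Borel or coanalytic characterisation. The same is true of the contractible continua, and of those which are retracts of their hyperspaces. We also show that having a contractible hyperspace is $\An$-complete, already for dendroids.
\end{abstract}

\maketitle

\section{Introduction}

Which spaces allow their points to be averaged? For $n\ge 2$, an \emph{$n$-mean} on a space~$X$ is a continuous map $\mu\colon X^n\to X$ which is invariant under permutations of its arguments and satisfies $\mu(x,\dots,x)=x$. A \emph{mean} is a $2$-mean. Convex sets have the arithmetic mean. A retract of a space with an $n$-mean has one as well, and so every absolute retract has $n$-means for all~$n$. The circle has none.

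Algebra supplies examples of a different kind. In the dyadic solenoid, doubling is an automorphism, so $(x+y)/2$ is a mean. Yet the solenoid is neither path-connected nor locally connected. What do such examples have in common? Can we tell from the structure of a space whether it has a mean, without searching for one?

\smallskip

The question goes back to Aumann~\cite{Aum44} and Eckmann~\cite{Eck54}. It reappeared in economics, where an $n$-mean is a continuous, anonymous and unanimous rule for aggregating the preferences of~$n$ voters~\cite{CH83}. For polyhedra it has a complete answer: a finite connected polyhedron has an $n$-mean if and only if it is contractible (see~\cite{Wei04}).

For \emph{continua}, that is, nonempty compact connected metric spaces, algebraic topology is not enough. Bacon~\cite{Bac70} showed that the $\sin(1/x)$ continuum, although acyclic, has no mean. Kawamura and Tymchatyn~\cite{KT96} found more general geometric obstructions. The problem of characterising the continua that admit a mean has remained open; see \cite[Section~76]{IN99} and J.~J.~Charatonik's accounts~\cite{Cha,Cha03}. We show that, in a precise sense, no characterisation simpler than the definition exists.

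\subsection{Hyperspaces}

Several companion problems concern the hyperspace~$2^X$ of nonempty closed subsets of a continuum~$X$, and its subspace $C(X)$ of subcontinua. We identify~$X$ with the set of singletons. A retraction $\rho\colon 2^X\to X$ gives $n$-means for all~$n$ at once, by letting $\mu(x_1,\dots,x_n)=\rho(\{x_1,\dots,x_n\})$. By a theorem of Wojdys{\l}awski~\cite{Woj39}, a locally connected continuum is a retract of~$2^X$ exactly when it is an absolute retract. Without local connectedness, the problem of recognising the retracts of~$2^X$ or of $C(X)$ is discussed in~\cite{Nad78,CC02}. The problem of recognising contractible continua is discussed in~\cite{Cha03}; for fans it was solved by Oversteegen~\cite{Ove79}.

One can also ask when the hyperspaces are themselves contractible. Kelley~\cite{Kel42} showed that~$2^X$ is contractible if and only if $C(X)$ is, and gave the sufficient condition that now bears his name. W.~J.~Charatonik~\cite{Cha86} found obstructions, and Curtis~\cite{Cur85} related the problem to selections of set-valued maps. The search for a characterisation is surveyed in~\cite{Nad78,IN99}. Much of it concerns \emph{dendroids}, the arcwise connected continua in which the intersection of any two subcontinua is connected.

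\subsection{Completeness}

To show that a characterisation does not exist, we must say what would count as one. The subcontinua of the Hilbert cube~$Q$ form a compact metric space $C(Q)$. A condition on continua which is built from open conditions using countable quantifiers, such as those over~$\eps$ and~$\delta$, defines a Borel subset of $C(Q)$. A condition of the form ``there is no configuration of points and closed sets in~$X$ with such-and-such Borel property'' defines a coanalytic set, even if the configurations are countably infinite. Each of the properties above asserts the existence of a continuous map, and so is analytic, or~$\An$. Our results say that this quantifier over maps cannot be removed.

\begin{theorem}\label{thm:means}
To each tree $T\subseteq \w^{<\w}$ we can assign, continuously in~$T$, a three-dimensional continuum~$X_T$ so that:
\begin{itemize}
\item if $T$ is ill-founded, then $X_T$ is contractible and is a retract of~$2^{X_T}$, and so has an $n$-mean for every~$n$;
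\item if $T$ is well-founded, then $X_T$ has no $n$-mean for any $n\ge 2$, is not contractible, and is not a retract of $C(X_T)$.
\end{itemize}
\end{theorem}

Every~$X_T$ is an inverse limit of contractible polyhedra, so neither shape nor \v{C}ech cohomology distinguishes the two cases. For contractibility of hyperspaces we can reach the lowest possible dimension.

\begin{theorem}\label{thm:hyperspaces}
To each tree $T\subseteq\w^{<\w}$ we can assign, continuously in~$T$, a dendroid $W_T\subset\RR^3$ whose hyperspaces are contractible if and only if~$T$ is ill-founded.
\end{theorem}

The set of ill-founded trees is $\An$-complete \cite[27.1]{Kec95}. Together with the routine upper bounds (Lemma~\ref{lem:upper}), this gives:

\begin{corollary}\label{cor:complete}
Each of the following is a $\An$-complete subset of $C(Q)$:
\begin{parts}
\item for each $n\ge 2$, the set of continua that admit an $n$-mean;
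\item the set of continua~$X$ which are retracts of~$2^X$;
\item the set of continua~$X$ which are retracts of $C(X)$;
\item the set of contractible continua;
\item the set of continua with contractible hyperspaces.
\end{parts}
No coanalytic set agrees with any of \textup{(a)--(d)} on all three-dimensional continua, or with~\textup{(e)} on all dendroids.
\end{corollary}

The closest earlier results of this kind are Becker's, on path-connectedness and simple connectedness (see~\cite{Kec95}), and those of Camerlo, Darji and Marcone~\cite{CDM05}, who determined the complexity of a number of classes of continua, including the dendroids. As far as we know, none of the sets in Corollary~\ref{cor:complete} had been shown to be non-Borel.

\medskip

In Section~\ref{sec:basics} we turn a tree into a selection problem over a zero-dimensional space. The other two sections realise this problem geometrically. Section~\ref{sec:means} proves Theorem~\ref{thm:means}, using cones over an acyclic polyhedron. Section~\ref{sec:hyperspaces} proves Theorem~\ref{thm:hyperspaces}, using only arcs.

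\smallskip

Our proof of Theorem~\ref{thm:means} needs three dimensions. It leaves room for a positive solution in lower dimensions, in particular in the much-studied case of curves.

\begin{question}
Is there a coanalytic characterisation of the dendroids that admit a mean, or of the contractible dendroids? What about two-dimensional continua?
\end{question}

\section{Basics}\label{sec:basics}

\subsection{Notation}

We write $I=[0,1]$, and $f[K]$ for the image of a set~$K$ under~$f$. Hyperspaces carry the Hausdorff metric. Trees are nonempty subsets of~$\w^{<\w}$ closed under initial segments, and the set of trees has the product topology. The entries of all sequences are numbered starting from~$1$. The continua that we build lie in a fixed bounded subset of a Euclidean space, which we regard as embedded in~$Q$.

We use the following standard facts. A contractible finite polyhedron~$P$ is an \emph{absolute extensor}: any continuous map into~$P$ from a closed subset of a metric space extends continuously to the whole space. For any continuum~$X$ (see \cite{Kel42,IN99}):
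\begin{itemize}
\item $2^X$ is path-connected;
\item the union of the sets along a path in~$2^X$ which starts at a singleton is a continuum;
\item $2^X$ is contractible if and only if $C(X)$ is, if and only if the map $x\mapsto\{x\}$ from~$X$ to~$2^X$ is homotopic to a constant.
\end{itemize}

\subsection{Upper bounds}

\begin{lemma}\label{lem:upper}
The sets listed in Corollary~\ref{cor:complete} are analytic.
\end{lemma}

\begin{proof}
Each property says that there is a continuous map of a certain kind between two compact sets which depend in a Borel way on~$X$. A map between compact metric spaces is continuous exactly when its graph~$G$ is compact, and being the graph of a function is a $G_\delta$ condition on compact sets. The remaining requirements concern the domain, the range, symmetry, and the values on certain closed sets. They are expressed by inclusions between compact sets obtained from~$X$, $2^X$ and~$G$ by products, intersections with closed sets, and continuous images. So they are Borel conditions on $(X,G)$, and we project along~$G$.
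\end{proof}

\subsection{Trees and selections}

Let $\Omega=\w\cup\{\infty\}$ with the order topology. Let~$Z$ be the set of all finite and infinite binary sequences. Its basic open sets are, for each finite string~$\s$, the singleton~$\{\s\}$ and the set of all extensions of~$\s$. Both~$\Omega$ and~$Z$ are compact, metrisable and zero-dimensional. We fix embeddings $y\mapsto y^*$ of~$\Omega$ and $z\mapsto z^*$ of~$Z$ into the interval $[1,2]$.

We identify $2^\w\subset Z$ with the collection of sets of positive integers. For $z\in Z$, let $\hat z\in 2^\w$ be the set of positions at which~$z$ takes the value~$1$. The map $z\mapsto\hat z$ is continuous.

For $R\subseteq Z\times\Omega$ we write $R(z)=\{y : (z,y)\in R\}$. A \emph{selection} of~$R$ is a continuous $g\colon Z\to\Omega$ with $g(z)\in R(z)$ for all~$z$. A \emph{multiselection} of~$R$ assigns to each~$z$ a nonempty set $\Phi(z)\subseteq R(z)$, and is lower semicontinuous: for every open $V\subseteq\Omega$, the set $\{z:\Phi(z)\cap V\ne\emptyset\}$ is open.

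\begin{proposition}\label{prop:selection}
To each tree~$T$ we can continuously assign a compact set $R_T\subseteq Z\times\Omega$ such that $R_T(z)\neq\emptyset$ for all~$z$, $R_T(z)=\Omega$ for all $z\in 2^\w$, and the following are equivalent:
\begin{equivalent}
\item $T$ is ill-founded.
\item $R_T$ has a selection.
\item $R_T$ has a multiselection.
\end{equivalent}
\end{proposition}

The ingredients are familiar. Brown~\cite{Bro89} described the transfinite process which extracts the lower semicontinuous part of a set-valued map, and the complexity of a related selection problem was recently studied in~\cite{ZP26}. Replacing a branch of a tree by a bound on it, and recovering a branch by compactness, is a standard device in computability theory; see for example \cite[Section~2]{GHPT21}.

\begin{proof}
Call a finite set $F=\{n_1<\dots<n_j\}$ of positive integers \emph{alive} if there is some $\tau\in T$ of length~$j$ with $\tau(i)\le n_i$ for all $i\le j$. Here and below, $n_0=0$. Let $E_\emptyset=\{\infty\}$, and for $j\ge 1$ let
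\[
E_F=\begin{cases}
\{0,1,\dots,n_{j-1}\}\cup\{\infty\} & \text{if $F$ is alive;}\\
\{0,1,\dots,n_{j-1}\} & \text{otherwise.}
\end{cases}
\]
Define $R=R_T$ by $R(\s)=E_{\hat\s}$ for finite strings~$\s$, and $R(z)=\Omega$ for $z\in 2^\w$. Finite strings are isolated and each~$E_F$ is closed, so~$R$ is closed. Each~$E_F$ depends on only finitely much of~$T$, and each neighbourhood of~$2^\w$ contains all but finitely many strings. Hence $T\mapsto R_T$ is continuous.

\smallskip

$(1)\Rightarrow(2)$: Let~$f$ be a branch of~$T$. Given a finite or infinite set $S=\{n_1<n_2<\cdots\}$, let $g(S)=n_{i-1}$ for the least~$i$ such that~$n_i$ exists and $n_i<f(i)$. If there is no such~$i$, let $g(S)=\infty$.

If $g(S)=k<\infty$, then the witness~$i$ is at most $k+1$. So whether $g(S)=k$ depends only on the elements of~$S$ below $\max_{i\le k+1}f(i)$. Thus each set $g^{-1}\{k\}$ is clopen, and $g\colon 2^\w\to\Omega$ is continuous.

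Let $F=\{n_1<\dots<n_j\}$ be finite. If $g(F)=\infty$, then~$F$ is alive, as witnessed by an initial segment of~$f$. Otherwise $j\ge 1$ and $g(F)\le n_{j-1}$. Either way $g(F)\in E_F$, and so $z\mapsto g(\hat z)$ is a selection of~$R$.

\smallskip

$(2)\Rightarrow(3)$ is immediate.

\smallskip

$(3)\Rightarrow(1)$: Let~$\Phi$ be a multiselection. Regard a finite set~$F$ as a point of~$2^\w$. It is a limit of finite strings~$\s$ with $\hat\s=F$, and for these, $\Phi(\s)$ misses the open set $\Omega\setminus E_F$. By lower semicontinuity, $\Phi(F)\subseteq E_F$. In particular $\infty\in\Phi(\emptyset)$.

Suppose that $\infty\in\Phi(F)$, where $F=\{n_1<\dots<n_j\}$. The sets $F\cup\{n\}$ converge to~$F$. So for large~$n$, the set $\Phi(F\cup\{n\})$ has an element greater than~$n_j$. The only possible such element of $E_{F\cup\{n\}}$ is~$\infty$. Hence $\infty\in\Phi(F\cup\{n\})$, and $F\cup\{n\}$ is alive.

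Repeating this, we obtain $n_1<n_2<\cdots$ such that every $\{n_1,\dots,n_j\}$ is alive. The nodes $\tau\in T$ with $\tau(i)\le n_i$ for all $i\le|\tau|$ then form an infinite, finitely branching tree. By K\"onig's lemma it has a branch.
\end{proof}

For the rest of the paper we fix a tree~$T$, and write~$R$ for~$R_T$.

\section{Means and retractions}\label{sec:means}

The plan is to take a polyhedron~$A$ which has no mean, place a copy of it over each $z\in Z$, and attach to that copy one cone for each element of $R(z)$. A mean cannot send all pairs from the copy back into the copy. It has to use some of the cones, and the cones that it uses will give a multiselection.

The difficulty is in the converse. If~$A$ is a circle, then two cones form a sphere, and we have created a new obstruction which no selection can remove. We need a polyhedron without a mean whose defect disappears when we attach one cone, and does not return when we attach a second.

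\subsection{An acyclic polyhedron}

Let~$A$ be a finite, connected, two-dimensional polyhedron which has the integral homology of a point, but is not simply connected. For example, we can take the complex of the presentation $\seq{a,b\mid a^5=b^3=(ab)^2}$; see \cite[Example~2.38]{Hat02}. The argument for~(a) below is the classical one~\cite{Aum44,Eck54}.

\begin{lemma}\label{lem:A}\
\begin{parts}
\item $A$ has no $n$-mean for any $n\ge 2$.
\item For $k\ge 1$, the union of~$k$ cones over~$A$, glued along~$A$, is contractible.
\end{parts}
\end{lemma}

\begin{proof}
(a) Let $G=\pi_1(A)$. An $n$-mean induces a symmetric homomorphism $m\colon G^n\to G$ with $m(u,\dots,u)=u$. Let $\theta(u)=m(u,1,\dots,1)$. By symmetry $\theta(v)=m(1,v,1,\dots,1)$, so $\theta(u)$ and $\theta(v)$ commute. Also $u=\theta(u)^n$. Hence~$G$ is abelian, so $G=H_1(A)=0$, contrary to the choice of~$A$.

(b) The union is simply connected by van Kampen's theorem, and acyclic by the Mayer--Vietoris sequence. So it is contractible, by the theorems of Hurewicz and Whitehead.
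\end{proof}

\subsection{The construction}

Embed~$A$ in~$\RR^5$, let $D\subset\RR^6$ be the cone with base~$A$, and fix a vertex $r\in A$. For $d\in D$, $z\in Z$ and $y\in\Omega$, let
\[
[d,z,y]=\bigl(d,\ |d-r|\cdot z^*,\ \dist(d,A)\cdot y^*\bigr)\in\RR^8,
\]
and let
\[
X=X_T=\bigl\{[d,z,y] \,:\, d\in D,\ (z,y)\in R\bigr\}.
\]
So~$X$ is the quotient of $D\times R$ which forgets~$y$ when $d\in A$, and forgets both~$z$ and~$y$ when $d=r$. For $a\in A$ we write $[a,z]$ for $[a,z,y]$. We write~$o$ for the point $[r,z]$. The coordinates~$d$, $z$ and~$y$ give continuous maps
\[
\pi\colon X\to D,\qquad \zeta\colon X\setminus\{o\}\to Z,\qquad \eta\colon X\setminus\pi^{-1}[A]\to\Omega .
\]

\begin{lemma}\label{lem:X}
$X$ is a three-dimensional continuum, and is an inverse limit of contractible polyhedra. The map $T\mapsto X_T$ is continuous.
\end{lemma}

\begin{proof}
$X$ is the image of $D\times R_T$ under a continuous map which does not depend on~$T$. So it is compact, and varies continuously with~$T$. It is a union of copies of~$D$ which all contain~$o$, so it is connected and has dimension at least three. It is also the union of~$\{o\}$ and of copies of $(A\setminus\{r\})\times Z$ and $(D\setminus A)\times R$. These are $\s$-compact and of dimension at most three, so $\dim X=3$ by the countable sum theorem.

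Now take refining sequences of finite clopen partitions of~$Z$ and~$\Omega$, with mesh tending to~$0$. At each level, replace~$R$ by its image in the product of the two partitions, and form the corresponding quotient of~$X$. This is a finite wedge of polyhedra as in Lemma~\ref{lem:A}(b), so it is contractible. These quotients separate the points of~$X$, so~$X$ is their inverse limit.
\end{proof}

We will prove the following two statements.

\begin{proposition}\label{prop:necessary}
Suppose that~$X$ has an $n$-mean for some $n\ge 2$, or is contractible, or is a retract of $C(X)$. Then~$R$ has a multiselection.
\end{proposition}

\begin{proposition}\label{prop:sufficient}
If~$R$ has a selection, then~$X$ is contractible and is a retract of~$2^X$.
\end{proposition}

Theorem~\ref{thm:means} follows at once from these, Lemma~\ref{lem:X} and Proposition~\ref{prop:selection}.

\subsection{Obtaining a multiselection}

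The mean of points which lie over~$z$ need not lie over~$z$. However, as the arguments move, the value can leave the part of~$X$ over~$z$ only through~$o$. We will ignore everything that happens after it does so.

\begin{lemma}\label{lem:obstruction}
Let~$P$ be a locally path-connected space, let $P_0\subseteq P$, and let $e\colon P_0\to A$ be a continuous map with no continuous extension $P\to A$. Suppose that $\vphi\colon P\times Z\to X$ is continuous, and that $\vphi(p,z)=[e(p),z]$ for all $p\in P_0$ and $z\in Z$. Then~$R$ has a multiselection.
\end{lemma}

\begin{proof}
For $z\in Z$ let $O_z=\{p\in P:\vphi(p,z)\ne o\}$. Let~$U_z$ be the union of those path components of~$O_z$ that meet~$P_0$. Define
\[
\Phi(z)=\bigl\{\eta(\vphi(p,z)) \,:\, p\in U_z \text{ and } \pi(\vphi(p,z))\notin A\bigr\}.
\]
Since~$Z$ is totally disconnected, $\zeta(\vphi(p,z))$ is constant along paths in~$O_z$. It equals~$z$ on $P_0\cap O_z$, and so on all of~$U_z$. Hence $\Phi(z)\subseteq R(z)$.

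To see that $\Phi(z)$ is nonempty, define $\psi\colon P\to D$ by letting $\psi(p)=\pi(\vphi(p,z))$ for $p\in U_z$, and $\psi(p)=r$ otherwise. The path components of the open set~$O_z$ are open, so~$\psi$ is continuous at the points of~$O_z$. It is continuous at the other points because $|\psi(p)-r|\le|\pi(\vphi(p,z))-r|$ for all~$p$. It extends~$e$, since a point $p\in P_0$ either lies in~$U_z$ or has $e(p)=r$. So~$\psi$ takes some value outside~$A$, and this gives an element of $\Phi(z)$.

Finally, let $V\subseteq\Omega$ be open, and suppose that $\Phi(z)$ meets~$V$. Then there is a path in~$O_z$ from a point of~$P_0$ to a point~$p$ with $\vphi(p,z)\in\eta^{-1}[V]$. The path is compact and $\eta^{-1}[V]$ is open in~$X$. So the same path shows that $\Phi(z')$ meets~$V$ for all~$z'$ near~$z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:necessary}]
In each case we apply Lemma~\ref{lem:obstruction}.

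Suppose that~$\mu$ is an $n$-mean on~$X$. Let~$P$ be the quotient of~$A^n$ by permutations of the coordinates; it is locally path-connected because~$A^n$ is. Let~$P_0$ be the image of the diagonal, and let~$e$ identify it with~$A$. An extension of~$e$ would give an $n$-mean on~$A$, so by Lemma~\ref{lem:A}(a) there is none. Let~$\vphi$ be induced by
\[
(a_1,\dots,a_n,z)\mapsto\mu([a_1,z],\dots,[a_n,z]).
\]

In the other two cases let $P=D$ and $P_0=A$, and let~$e$ be the identity. It has no extension, since~$A$ is not simply connected. We write the points of~$D$ as pairs $(a,t)\in A\times I$, with $t=1$ giving the apex.

If $H\colon X\times I\to X$ is a homotopy from the identity to a constant, let $\vphi((a,t),z)=H([a,z],t)$.

Suppose that $\rho\colon C(X)\to X$ is a retraction. Give~$A$ a geodesic metric of diameter~$1$. The closed balls $B(a,t)$ are then continua which vary continuously with $(a,t)$, and $B(a,1)=A$. So we can let
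\[
\vphi((a,t),z)=\rho\bigl(\{[b,z] : b\in B(a,t)\}\bigr).\qedhere
\]
\end{proof}

\subsection{Obtaining a retraction}

We now have a selection, and need to assign a point to each closed subset of~$X$. We will use only two cones at a time. One is given by the selection, and is always available. The other is read off from the closed set, and is available only while that set stays away from the bases of the cones. The union of two cones is an absolute extensor, and this lets us pass from one to the other.

\begin{proof}[Proof of Proposition~\ref{prop:sufficient}]
Let~$g$ be a selection of~$R$. Let $S=D_0\cup D_1$ consist of two copies of~$D$ glued along~$A$, and write~$d_i$ for the copy of $d\in D$ in~$D_i$. By Lemma~\ref{lem:A}(b), both~$D_0$ and~$S$ are absolute extensors. For $(z,y)\in R$ let
\[
\seq{d_0,z,y}=[d,z,g(z)]\qquad\text{and}\qquad\seq{d_1,z,y}=[d,z,y].
\]
The two formulas agree when $d\in A$, so they define a continuous map $S\times R\to X$. Note that $\seq{s,z,y}$ does not depend on~$y$ if $s\in D_0$, and equals~$o$ if $s=r$.

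\smallskip

We first contract~$X$. There is a continuous $h\colon D\times I\to S$ such that
\[
h(d,0)=d_1,\qquad h(d,1)=h(r,t)=r,\qquad h[A\times I]\subseteq D_0 .
\]
To get it, extend the prescribed values first over $A\times I$, as a map into~$D_0$, and then over $D\times I$, as a map into~$S$. The map $([d,z,y],t)\mapsto\seq{h(d,t),z,y}$ is then well-defined on $X\times I$. It is continuous, since $X\times I$ is a quotient of $D\times R\times I$. It is a homotopy from the identity to the constant~$o$.

\smallskip

For the retraction, we choose the three arguments of $\seq{s,z,y}$ separately.

\begin{claim}\label{clm:lambda}
There is a continuous $\lambda\colon 2^D\to S$ such that:
\begin{parts}
\item $\lambda(\{d\})=d_1$ for all $d\in D$;
\item $\lambda(K)\in D_0$ if~$K$ meets~$A$;
\item $\lambda(K)=r$ if $r\in K$.
\end{parts}
\end{claim}

\begin{proof}
The set $\mathcal A=\{K\in 2^D:K\cap A\ne\emptyset\}$ is closed. Conditions~(a) and~(c) define a continuous map into~$A$ on a closed subset of~$\mathcal A$, namely on the singletons in~$\mathcal A$ and the sets containing~$r$. Extend it to a map $\mathcal A\to D_0$. Together with~(a), this gives a continuous map on the closed set consisting of~$\mathcal A$ and all singletons. Extend that to a map $2^D\to S$.
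\end{proof}

\begin{claim}\label{clm:c}
There is a continuous $c\colon 2^Z\to Z$ such that $c(\{z\})=z$ for all~$z$, and $c(L)\in 2^\w$ whenever~$L$ is not a singleton.
\end{claim}

\begin{proof}
Let $c'(L)$ be the lexicographically least element of $\{\hat z:z\in L\}$. The map~$c'$ is continuous. Obtain~$c$ from~$c'$ by changing the value at~$\{\s\}$ from~$\hat\s$ to~$\s$, for each finite string~$\s$. These are isolated points of~$2^Z$, and the distance from~$\s$ to~$\hat\s$ tends to~$0$ as $|\s|\to\infty$. So~$c$ is continuous.
\end{proof}

Say that a pair $(z,y)\in R$ is a \emph{label} of a set $K\in 2^X$ if:
\begin{equivalent}
\item either $o\in K$, or $z=c(\zeta[K])$; and
\item either $\pi[K]$ meets~$A$, or $y=\min\eta[K]$.
\end{equivalent}

Every~$K$ has a label. This is clear if $\pi[K]$ meets~$A$, since every $R(z)$ is nonempty. Otherwise, let $z=c(\zeta[K])$ and $y=\min\eta[K]$; we need $y\in R(z)$. If $z\in 2^\w$ then $R(z)=\Omega$. If~$z$ is a finite string, then $\zeta[K]=\{z\}$ by Claim~\ref{clm:c}, and so $\eta[K]\subseteq R(z)$.

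Further, the relation ``$(z,y)$ is a label of~$K$'' is closed. This is because $c(\zeta[K])$ is continuous on the open set where $o\notin K$, and $\min\eta[K]$ is continuous on the open set where $\pi[K]$ misses~$A$.

Now define
\[
\rho(K)=\seq{\lambda(\pi[K]),z,y},\qquad\text{where $(z,y)$ is any label of~$K$.}
\]
By parts~(b) and~(c) of Claim~\ref{clm:lambda}, the value does not depend on the label. The graph of~$\rho$ is a continuous image of the compact labelling relation, so~$\rho$ is continuous. If $x=[d,z,y]$ with $(z,y)\in R$, then $(z,y)$ is a label of~$\{x\}$, and so $\rho(\{x\})=\seq{d_1,z,y}=x$. Thus~$\rho$ is a retraction of~$2^X$ onto~$X$.
\end{proof}

\section{Contractible hyperspaces}\label{sec:hyperspaces}

In this section we prove Theorem~\ref{thm:hyperspaces}. A contraction of the hyperspace makes every point grow continuously until it fills the space. In a dendroid there is no fundamental group with which to force a choice, so we use convergence instead. The free end of a hook cannot grow downwards until it has grown up and over the bend. If hooks converge to a segment, then the limit of their free ends must also grow upwards first, and so must all points near that limit. Near it we place points at which there are several ways up, one for each element of $R(z)$.

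\subsection{The dendroid}

For $k\ge 1$ let $\eps_k=4^{-k}$. We define the following arcs in~$\RR^3$, each parametrised by its first coordinate~$h$, which we call \emph{height}:
\begin{align*}
\ell(h)&=(h,0,0), && 0\le h\le 4;\\
u_k(h)&=(h,-\eps_kh,0), && 0\le h\le 4;\\
v_k(h)&=(h,-\eps_kh,\eps_k(4-h)), && 1\le h\le 4;\\
b_{k,z,y}(h)&=(h,\eps_kz^*h,\eps_ky^*\max\{h-1,0\}), && 0\le h\le 4,\quad (z,y)\in R.
\end{align*}
The arcs~$u_k$ and~$v_k$ meet only at height~$4$. Together they form a \emph{hook}, an arc from the origin to $v_k(1)$. For fixed~$k$ and~$z$, the arcs $b_{k,z,y}$ form a \emph{broom}. They share a handle, from the origin to the point $p_{k,z}=(1,\eps_kz^*,0)$, and then separate into bristles indexed by $R(z)$.

Let~$W_k$ be the union of the hook and all the brooms with index~$k$, and let $W=W_T$ be the union of~$\ell$ and all the~$W_k$. Each~$W_k$ is compact, and a point of~$W_k$ of height~$h$ is within $10\eps_k$ of $\ell(h)$. So~$W$ is a continuum. It varies continuously with~$R_T$, and so with~$T$.

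The ratio of the second coordinate to the first is continuous on $W\setminus\{0\}$. Its values~$0$, $-\eps_k$ and $\eps_kz^*$ are all distinct, and form a compact zero-dimensional set. Its fibres, with the origin added, are~$\ell$, the hooks and the brooms. In particular, each $W_k\setminus\{0\}$ is open in~$W$, and a subcontinuum which omits the origin lies in~$\ell$, in a single hook, or in a single broom.

\begin{lemma}\label{lem:dendroid}
$W$ is a dendroid.
\end{lemma}

\begin{proof}
Let~$M$ be a continuum, let $q\in M$, and let~$s$ be a continuous map from $M\setminus\{q\}$ to a compact zero-dimensional metric space. Call the sets $s^{-1}\{t\}\cup\{q\}$ the \emph{legs} of~$M$. We show that if all legs are dendroids, then so is~$M$. Applying this to each broom at its point~$p_{k,z}$, and then to~$W$ at the origin, proves the lemma.

Certainly~$M$ is arcwise connected. A subcontinuum~$K$ which omits~$q$ lies in one leg. Suppose that $q\in K$. For clopen~$U$, the map which fixes $s^{-1}[U]$ and sends everything else to~$q$ is continuous, so $K\cap(s^{-1}[U]\cup\{q\})$ is a continuum. Letting~$U$ shrink to a point, we see that~$K$ meets each leg in a continuum.

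Now take two subcontinua of~$M$. If one of them omits~$q$, then their intersection is empty or is the intersection of two subcontinua of one leg. If both contain~$q$, then their intersection meets each leg in a continuum containing~$q$. In either case it is connected.
\end{proof}

By Proposition~\ref{prop:selection}, Theorem~\ref{thm:hyperspaces} now follows from the next two propositions.

\subsection{Obtaining a multiselection}

\begin{proposition}
If $2^W$ is contractible, then~$R$ has a multiselection.
\end{proposition}

\begin{proof}
Let $H\colon W\times I\to 2^W$ be continuous, with $H(x,0)=\{x\}$ and $H(x,1)=W$. Replacing $H(x,t)$ by $\bigcup_{s\le t}H(x,s)$, we may assume that $H(x,t)$ is always a continuum containing~$x$.

Let $p=\ell(1)$. The least height of a point of $H(p,t)$ moves continuously from~$1$ to~$0$. Fix a time~$t_0$ at which it equals $1/2$, and let $K(x)=H(x,t_0)$. For all~$x$ near~$p$, the least height in $K(x)$ is strictly between~$0$ and~$1$. In particular, $K(x)$ omits the origin.

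The points $v_k(1)$ converge to~$p$. So for large~$k$, the set $K(v_k(1))$ is a subarc of the hook which contains the free end and a point of height less than~$1$. It must therefore contain the bend, which has height~$4$. By continuity, $K(p)$ contains a point of height~$4$.

The points~$p_{k,z}$ also converge to~$p$, uniformly in~$z$. So we can fix~$k$ such that for every~$z$, the set $K(p_{k,z})$ omits the origin and contains a point of height greater than~$1$. This set lies in the broom indexed by~$k$ and~$z$. Hence
\[
\Phi(z)=\bigl\{y\in R(z) \,:\, b_{k,z,y}(h)\in K(p_{k,z})\text{ for some }h>1\bigr\}
\]
is nonempty. For open $V\subseteq\Omega$, the set
\[
\bigl\{b_{k,z',y}(h) \,:\, (z',y)\in R,\ y\in V,\ h>1\bigr\}
\]
is open in~$W$, and $\Phi(z)$ meets~$V$ exactly when $K(p_{k,z})$ meets this set. Since $K(p_{k,z})$ is continuous in~$z$, the map~$\Phi$ is lower semicontinuous.
\end{proof}

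\subsection{Obtaining a contraction}

Given a selection, points on a handle will grow up the selected bristle, and points high on a bristle will grow up their own. In between we let a point do both. This is possible because the values of our homotopy are sets.

\begin{proposition}
If~$R$ has a selection, then~$2^W$ is contractible.
\end{proposition}

\begin{proof}
Let~$g$ be a selection of~$R$. We deform the map $x\mapsto\{x\}$ to a map $G\colon W\to 2^W$ such that every $G(x)$ contains the origin. This suffices: if~$(L_t)$ is a path in~$2^W$ from~$\{0\}$ to~$W$, then $G(x)\cup L_t$ is a homotopy from~$G$ to a constant.

We use four continuous functions of the height:
\begin{align*}
\alpha(h)&=\max\{\min\{h,1\},3h-8\}, & \beta(h)&=\min\{\max\{h,3h-2\},4\},\\
\delta(h)&=\min\{4h,4\}, & \gamma(h)&=\min\{\delta(h),10-3h\}.
\end{align*}
They have the following properties on $[0,4]$:
\begin{itemize}
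\item $\alpha(h)\le h\le\beta(h)$ and $\max\{\beta(h),\gamma(h)\}=\delta(h)$;
\item all four vanish at~$0$, and $\alpha(h)=\beta(h)=h$ for $h\le 1$;
\item $\alpha(h)=1$ for $1\le h\le 3$, $\alpha(h)\ge 1$ for $h\ge 3$, and $\alpha(4)=4$;
\item $\gamma(h)\ge\alpha(h)$ for $h\le 3$, and $\gamma(3)=1$;
\item $\delta(h)=4$ for $h\ge 1$, and $\beta(h)=4$ for $h\ge 2$.
\end{itemize}
For $a\le a'$ and $t\in[0,4]$, let $J_t(a,a')$ be the interval $[a,\min\{\max\{a,t\},a'\}]$. As~$t$ increases from~$0$ to~$4$, it grows from~$\{a\}$ to $[a,a']$.

Let $x=w(h)$, where~$w$ is one of the arcs~$\ell$, $u_k$, $v_k$ or $b_{k,z,y}$. We enlarge~$\{x\}$ in three steps.

\smallskip

\noindent\emph{Step 1.} As~$t$ goes from~$0$ to~$1$, take the image under~$w$ of the interval $[(1-t)h+t\alpha(h),\,h]$.

\smallskip

\noindent\emph{Step 2.} Let~$t$ go from~$0$ to~$4$. If~$w$ is~$\ell$, $u_k$ or~$v_k$, add the set $w[J_t(h,\delta(h))]$. If $w=b_{k,z,y}$, add the set $w[J_t(h,\beta(h))]$; and if moreover $h\le 3$, also add
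\[
b_{k,z,g(z)}\bigl[J_t(\alpha(h),\gamma(h))\bigr].\tag{$*$}
\]

\noindent\emph{Step 3.} Let~$t$ go from~$4$ down to~$0$. If~$w$ is~$\ell$ or $b_{k,z,y}$, add the image under~$w$ of $[\min\{t,h\},\,h]$. If~$w$ is~$u_k$ or~$v_k$, add the image under~$u_k$ of $[\min\{t,\delta(h)\},\,\delta(h)]$.

\smallskip

The final set $G(x)$ contains the origin. We check that these steps define a homotopy.

First, the steps fit together, because each set that we add starts as a point which is already present. For~$(*)$, this is because $\alpha(h)\le 1$ when $h\le 3$, so the starting point is the point $w(\alpha(h))$ of the handle. For~$v_k$ in Step~3, it is because $\delta(h)=4$ and $u_k(4)=v_k(4)$.

Second, the sets do not depend on the arc through~$x$ that we use. The origin stays fixed throughout. For a point of a handle, the arc~$w$ is used only at heights at most~$1$, so~$y$ plays no role. The bend of a hook stays fixed during the first two steps, and Step~3 treats~$u_k$ and~$v_k$ alike.

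Third, the sets are continuous in~$h$, $(z,y)$ and~$t$, since~$g$ is continuous. The only change of formula is at $h=3$, where~$(*)$ is the single point~$p_{k,z}$, which is already present after Step~1. Hence the deformation is continuous on~$\ell$ and on each~$W_k$.

It remains to consider points of the~$W_k$, with $k\to\infty$, which converge to a point of~$\ell$. At time~$t$ of Steps~1, 2 and~3 respectively, the heights that occur in the set assigned to~$x$ form the intervals
\[
[(1-t)h+t\alpha(h),\,h],\qquad [\alpha(h),h]\cup J_t(h,\delta(h)),\qquad [\min\{t,\alpha(h)\},\,\delta(h)].
\]
For brooms in Step~2 this uses $\max\{\beta,\gamma\}=\delta$. These intervals do not depend on~$w$. If $x\in W_k$, then the set assigned to~$x$ is contained in~$W_k$. It is therefore within Hausdorff distance $10\eps_k$ of the set assigned to $\ell(h)$ at the same time. So the deformation is continuous on all of~$W$.
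\end{proof}

\end{document}
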